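# Rank two affine Hecke algebras and the dual numbers

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of Ram's classification [Ra1] of the irreducible representations of the affine Hecke algebras of types $A_1$, $A_1\times A_1$, $A_2$, $C_2$ and $G_2$, for $q$ not a root of unity. The proof is the same in every type. For each central character $t$ we write down one module $V(t)$, a quotient of the polynomial representation, and list its submodules. Three observations make this possible:

(a) By the Cayley–Hamilton theorem, every irreducible module with central character $t$ is a composition factor of $V(t)$. Existence and completeness are therefore settled together, and no braid relation has to be checked.

(b) If $V(t)$ is reducible, its weight spaces are copies of $\mathbb C$ or of the dual numbers $\mathbb C[\epsilon]/(\epsilon^2)$. The action is Young's seminormal form over that ring.

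(c) Over the dual numbers, a submodule is a sequence of 0's, 1's and 2's satisfying three simple conditions. These depend only on the length of one root string.

The proof in [Ra1] treats the central characters type by type. It uses Kato's irreducibility criterion [Ka], results of Matsumoto [Ma] and Rodier [Ro], the theory of calibrated modules [Ra2], and a module for $G_2$ constructed by Lusztig [Lu1]. Later case-by-case treatments cover unequal parameters in type $B_2$ [En] and roots of unity [Da], and [KR] covers graded Hecke algebras of dihedral type. None of these results is used here. The classification needs only the defining relations, standard algebra, and Steinberg's theorem (1.2) on stabilizers in a torus.

Section 1 constructs $V(t)$, and Section 2 proves the classification. Section 3 tabulates it by type. Section 4 finds the tempered modules, Langlands parameters and indexing triples. The Langlands and Kazhdan–Lusztig theories enter only there, to attach their labels to modules already constructed. A few entries of the tables in [Ra1] need correction, and these are discussed at the end.

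**Acknowledgements.** The polynomial representation is Lusztig's [Lu2]. The seminormal formulas over $\mathbb C$ and the sets $\mathcal F^J$ come from [Ra2], and the regular case is Rodier's theorem [Ro]. Chamber pictures are used in [KR] and [Da]. For the study of weight spaces by divided differences see Reeder [Re] and Denomme [De]. Proposition 1.5 is a standard kind of statement. What I have not found elsewhere is the derivation of the classification from the submodule lattice (2.2).

## 1. Definitions and preliminary results

**The affine Hecke algebra.** Let $R$ be a reduced crystallographic root system of rank one or two, spanning a Euclidean space $E$. Write $\alpha_i$ for the simple roots, $\omega_i$ for the fundamental weights, $P$ and $Q$ for the weight and root lattices, and $W$ for the Weyl group. Put $m=|W|/2$. Let $\mathcal A$ be the complex group algebra of $P$, with basis $X^\lambda$. For $\alpha\in R$ define an operator on $\mathcal A$ by
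$$\partial_\alpha f=\frac{f-s_\alpha f}{1-X^{-\alpha}},\qquad \partial_i=\partial_{\alpha_i}.$$
It commutes with multiplication by $s_\alpha$-invariant elements, and $w\partial_\alpha w^{-1}=\partial_{w\alpha}$.

Fix $q\in\mathbb C^*$, not a root of unity. The Iwahori–Hecke algebra $H$ has generators $T_i$, subject to the braid relations and $(T_i-q)(T_i+q^{-1})=0$. It has a basis $T_w$, $w\in W$. The affine Hecke algebra $\tilde H$ contains $\mathcal A$ and $H$, equals both $\mathcal A\otimes H$ and $H\otimes\mathcal A$ as a vector space, and satisfies [Lu3]
$$T_if=(s_if)T_i+(q-q^{-1})\,\partial_if,\qquad f\in\mathcal A.\tag{1.1}$$

**Weights and central characters.** Let $T$ be the torus of characters of $\mathcal A$, with $(wt)(X^\lambda)=t(X^{w^{-1}\lambda})$. For a finite dimensional module $M$, let $M_t$ be the *generalized* eigenspace of $\mathcal A$ for $t$. If $M_t\ne0$, then $t$ is a *weight* of $M$. The module is *calibrated* if $\mathcal A$ acts semisimply. The *principal series module* $M(t)=\tilde H\otimes_{\mathcal A}\mathbb C_t$ has dimension $|W|$.

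By (1.1), $\mathcal A^W$ is central, and $\tilde H$ is a finitely generated module over it. By Nakayama's lemma, an irreducible module is killed by a maximal ideal
$$\mathfrak m_t=\{f\in\mathcal A^W\mid t(f)=0\}.$$
In particular it is finite dimensional. The orbit $Wt$, or any point of it, is called its *central character*. Put
$$P(t)=\{\alpha\in R\mid t(X^\alpha)=q^2\},\qquad Z(t)=\{\alpha\in R^+\mid t(X^\alpha)=1\}.$$
When $P(t)\subseteq R^+$, these are the sets used in [Ra1]. Since $P$ is the full weight lattice, Steinberg's theorem [St, 4.2, 5.3] gives the stabilizer of $t$:
$$W_t=\langle s_\alpha\mid\alpha\in Z(t)\rangle.\tag{1.2}$$

**Regular and singular weights.** As $q$ has infinite order, there is a homomorphism $\operatorname{val}\colon\mathbb C^*\to\mathbb R$ with $\operatorname{val}(q^2)=1$. For $q>0$ take $\operatorname{val}(z)=\log|z|/\log q^2$. Define $\nu=\nu(t)\in E$ by $\langle\lambda,\nu\rangle=\operatorname{val}(t(X^\lambda))$. Then $\langle\alpha,\nu\rangle$ is $1$ for $\alpha\in P(t)$ and $0$ for $\alpha\in Z(t)$.

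**Lemma 1.3.** *If $P(t)\neq\emptyset$, one of the following holds.*

- *(Regular case.) $Z(t)=\emptyset$. The roots in $P(t)$ are linearly independent, and no two differ by a root or form an acute angle.*
- *(Singular case.) $R$ has rank two, $Z(t)=\{\beta\}$, and $P(t)=\{\gamma_1,\dots,\gamma_k\}$ is a full $\beta$-string. Here $\gamma_{j+1}=\gamma_j+\beta$, $1\le k\le4$, and $\langle\gamma_j,\beta^\vee\rangle=2j-k-1$.*

*Proof.* If $Z(t)=\emptyset$, no two elements of $P(t)$ differ by a root, so no two form an acute angle. They lie in an open half space, so they are independent.

If $\beta\in Z(t)$, then $\beta\perp\nu\ne0$. Hence the rank is two and $\beta$ is unique. Two elements of $P(t)$ differ by an element of $Q\cap\nu^\perp=\mathbb Z\beta$, and adding $\beta$ to $\gamma$ does not change $t(X^\gamma)$. So $P(t)$ is a full string. ∎

**Chambers.** Suppose $P(t)\ne\emptyset$. Let $W^t=W$ in the regular case and $W^t=\{w\mid w\beta>0\}$ in the singular case. By (1.2), $w\mapsto wt$ is a bijection $W^t\to Wt$. Put
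$$J(w)=\{\alpha\in P(t)\mid w\alpha<0\},\qquad\mathcal F^J=\{w\in W^t\mid J(w)=J\}.$$
Picture $w$ as the chamber $w^{-1}C$, where $C$ is the dominant chamber. Then $w\alpha>0$ means that $\alpha$ is positive on this chamber, and a *step* $w\to s_iw$ crosses one wall. Each nonempty $\mathcal F^J$ fills a convex cone, so it is connected by steps.

In the regular case every $\mathcal F^J$, $J\subseteq P(t)$, is nonempty, since $P(t)$ is independent.

In the singular case $W^t$ is a row of $m$ chambers filling the half plane $\beta>0$. Going from the ray through $\nu$ to the ray through $-\nu$, we cross $\gamma_1^\perp,\dots,\gamma_k^\perp$ in this order. So the row is divided into consecutive nonempty pieces
$$\mathcal F_0,\ \mathcal F_1,\ \dots,\ \mathcal F_k,\qquad \mathcal F_j=\mathcal F^{\{\gamma_1,\dots,\gamma_j\}}.$$
The step $w\to s_iw$ leaves $W^t$ exactly when $w\beta=\alpha_i$. This happens only at the two *ends* of the row, which lie in $\mathcal F_0$ and $\mathcal F_k$.

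**The module $V(t)$.** Induce the character $T_i\mapsto q$ from $H$ to $\tilde H$. The result is $\mathcal A$, with $\mathcal A$ acting by multiplication and, by (1.1),
$$T_i=q+(qX^{-\alpha_i}-q^{-1})\partial_i=\frac{q-q^{-1}}{1-X^{-\alpha_i}}+\frac{q^{-1}-qX^{-\alpha_i}}{1-X^{-\alpha_i}}\,s_i.\tag{1.4}$$
This module is faithful. Indeed, over the fraction field of $\mathcal A$, the operator $T_w$ is a nonzero multiple of $w$ plus a combination of shorter elements, and distinct field automorphisms are linearly independent.

For any $t\in T$ define
$$V=V(t)=\mathcal A/\mathfrak m_t\mathcal A.$$
This is a finite dimensional commutative algebra on which $\tilde H$, $W$ and all the $\partial_\alpha$ act.

**Proposition 1.5.** *Every irreducible module $L$ with central character $t$ is a composition factor of $V$.*

*Proof.* Let $N\subseteq \tilde H$ be the annihilator of $V$, and let $h\in N$. Then $h$ is an endomorphism of the finitely generated $\mathcal A^W$-module $\mathcal A$, with image in $\mathfrak m_t\mathcal A$. By Cayley–Hamilton,
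$$h^r+z_1h^{r-1}+\dots+z_r=0\qquad\text{for some } z_j\in\mathfrak m_t.$$
This holds on $\mathcal A$, hence in $\tilde H$ by faithfulness. So $h$ is nilpotent on $L$.

If $Nu\ne0$ for some $u\in L$, then $Nu=L$. So $hu=u$ for some $h\in N$, which is impossible. Thus $L$ is a quotient of $\tilde H/N$, and $\tilde H/N$ embeds in a finite direct sum of copies of $V$. ∎

**Lemma 1.6.** *The algebra $V$ is the product of the local algebras $V_s$, $s\in Wt$, and $wV_s=V_{ws}$. Moreover $V_t^{W_t}=\mathbb C$ and $\dim V\ge|W|$.*

*Proof.* The maximal ideals of $\mathcal A$ containing $\mathfrak m_t$ are the points of $Wt$. This gives the first sentence. By averaging, $V^W$ is the image of $\mathcal A^W$, which is $\mathbb C$. Projection identifies $V^W$ with $V_t^{W_t}$. Finally, $\mathcal A$ has rank $|W|$ over $\mathcal A^W$, so Nakayama's lemma gives $\dim V\ge|W|$. ∎

**The seminormal form.** In the singular case let $D=\mathbb C[\epsilon]/(\epsilon^2)$. In the regular case let $D=\mathbb C$, and read all terms containing $\epsilon$ as zero.

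**Proposition 1.7.** *If $P(t)\ne\emptyset$, then $V=\bigoplus_{w\in W^t}Dv_w$, where $Dv_w=V_{wt}$. The action is as follows.*

*(a) $X^\lambda$ acts on $Dv_w$ as multiplication by*
$$x_w(\lambda)=(wt)(X^\lambda)\bigl(1+\langle w^{-1}\lambda,\beta^\vee\rangle\epsilon\bigr).$$

*(b) If $s_iw\in W^t$, put $x=x_w(\alpha_i)$. For $d\in D$,*
$$T_i(dv_w)=\frac{q-q^{-1}}{1-x^{-1}}\,dv_w+c\,dv_{s_iw},\qquad c=\frac{q^{-1}-qx}{1-x}.$$
*The coefficient $c$ is a unit unless the step $w\to s_iw$ removes a root $\gamma$ from $J(w)$. In that case $c=\langle\gamma,\beta^\vee\rangle\epsilon/(q-q^{-1})$.*

*(c) If $w\beta=\alpha_i$, then $T_iv_w=qv_w$ and $T_i(\epsilon v_w)=(q-q^{-1})v_w-q^{-1}\epsilon v_w$.*

*Proof.* We first identify $V_t$ with $D$. In the regular case, Lemma 1.6 gives $V_t=\mathbb C$.

In the singular case, $X^\lambda\mapsto x_1(\lambda)$ is a surjective homomorphism $\mathcal A\to D$ which turns $s_\beta$ into $\epsilon\mapsto-\epsilon$. It sends invariants to constants, so it kills $\mathfrak m_t$ and factors through $V_t$. Choose $\omega\in P$ with $\langle\omega,\beta^\vee\rangle=1$. Each $f\in\mathcal A$ can be written $f=g'+gX^\omega$, where
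$$g=\frac{f-s_\beta f}{X^\omega-s_\beta X^\omega}\in\mathcal A$$
and $g'$ are both $s_\beta$-invariant. By Lemma 1.6, $1$ and $X^\omega$ therefore span $V_t$. Hence $V_t\cong D$.

Write $dv_w$ for the image of $d\in V_t$ under $w$. Then (a) is immediate. An $s_i$-invariant element of $V$ lifts to an $s_i$-invariant element of $\mathcal A$, so multiplication by it commutes with $\partial_i$.

(b) The idempotent $v_w+v_{s_iw}$ is $s_i$-invariant, so $T_i$ preserves $Dv_w\oplus Dv_{s_iw}$. On this space $1-X^{-\alpha_i}$ is invertible, and $s_i(dv_w)=dv_{s_iw}$. The second form of (1.4) gives the formula.

The coefficient $c$ fails to be a unit exactly when $\gamma=-w^{-1}\alpha_i$ lies in $P(t)$, that is, when the step removes $\gamma$ from $J(w)$. Then $x=q^{-2}(1-\langle\gamma,\beta^\vee\rangle\epsilon)$, which gives the stated value.

(c) Here $v_w$ is $s_i$-invariant. So $\partial_iv_w=0$ and $\partial_i(X^{\alpha_i}v_w)=(1+X^{\alpha_i})v_w$. Since $X^{\alpha_i}v_w=(1+2\epsilon)v_w$, we get $\partial_i(\epsilon v_w)=(1+\epsilon)v_w$. Now use the first form of (1.4). ∎

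## 2. Classification for a given central character

**Irreducible representations.**

**Theorem 2.1.** *The following is a complete list, without repetition, of the irreducible $\tilde H$-modules with central character $t$.*

*(a) If $P(t)=\emptyset$, there is only $M(t)$. It is calibrated if and only if $Z(t)=\emptyset$.*

*(b) In the regular case there is one module $L^J$ for each $J\subseteq P(t)$. It is calibrated, with basis $v_w$, $w\in\mathcal F^J$.*

*(c) In the singular case the modules are the $L_j$ of Table 2.1. An entry $e_0e_1\cdots e_k$ means that the weight $wt$ has multiplicity $e_l$ for $w\in\mathcal F_l$. The modules $L_0$ and $L_k$ are not calibrated, and the others are.*

| $k$ | $L_0$ | $L_1$ | $L_2$ | $L_3$ | $L_4$ |
|---|---|---|---|---|---|
| 1 | 20 | 02 | | | |
| 2 | 210 | none | 012 | | |
| 3 | 2100 | 0100 | 0010 | 0012 | |
| 4 | 21000 | 01000 | 00100 | 00010 | 00012 |

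**Table 2.1.** Weight multiplicities in the singular case

The proof gives explicit matrices for all these modules, by Proposition 1.7.

- For $L^J$, and for $L_j$ with $0<j<k$, put $\epsilon=0$ and put $v_w=0$ outside $\mathcal F^J$ or $\mathcal F_j$.
- $L_k$ is the submodule of $V$ with basis $v_w,\epsilon v_w$ for $w\in\mathcal F_k$ and, if $k\ge2$, $\epsilon v_w$ for $w\in\mathcal F_{k-1}$.
- $L_0$ is the quotient of $V$ with basis $v_w,\epsilon v_w$ for $w\in\mathcal F_0$ and, if $k\ge2$, $v_w$ for $w\in\mathcal F_1$. All other basis vectors of $V$ are set to zero.

**The analysis.** By Proposition 1.5 it suffices to find the composition factors of $V$. A submodule $U$ is an ideal of $V$, so it is the sum of its weight spaces.

*Central characters with $P(t)=\emptyset$:* Each $qX^{-\alpha_i}-q^{-1}$ is a unit of $V$. By (1.4), $U$ is stable under the $\partial_i$. It is then stable under $s_i=1-(1-X^{-\alpha_i})\partial_i$, hence under $W$ and all the $\partial_\alpha$.

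Suppose $U\neq V$. Then $U_t\ne V_t$, so $U_t^{W_t}=0$ by Lemma 1.6. Let $\mathfrak n$ be the maximal ideal of $V_t$. For $u\in U_t$ and $\alpha\in Z(t)$,
$$u-s_\alpha u=(1-X^{-\alpha})\partial_\alpha u\in\mathfrak nU_t.$$
By (1.2), $W_t$ acts trivially on $U_t/\mathfrak nU_t$. Averaging shows that this quotient is zero. As $\mathfrak n$ is nilpotent, $U_t=0$, and so $U=0$.

Thus $V$ is irreducible. It contains an eigenvector of weight $t$, so it is a quotient of $M(t)$. Since $\dim V\ge|W|$, we have $V\cong M(t)$. The local algebra $V_t$ then has dimension $|W_t|$, and it is semisimple exactly when $W_t=1$.

*Regular central characters:* In Proposition 1.7(b), $c=0$ exactly when the step removes a root from $J(w)$. So, for each $r$, the $v_w$ with $|J(w)|\ge r$ span a submodule. The successive quotients are the direct sums of the $L^J$ with $|J|=r$.

Each $L^J$ is irreducible, because $\mathcal F^J$ is connected by steps with $c\ne0$ in both directions. Different $L^J$ have different weights.

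*Singular central characters:* An $\mathcal A$-submodule of $V$ has the form $U=\bigoplus U_wv_w$, where each $U_w$ is $0$, $\epsilon D$ or $D$. By Proposition 1.7, it is an $\tilde H$-submodule if and only if $cU_w\subseteq U_{s_iw}$ for every step in $W^t$, and $U_w\ne\epsilon D$ at the two ends.

Steps inside $\mathcal F_j$ have unit coefficients, so $\dim U_w$ has a constant value $d_j\in\{0,1,2\}$ on $\mathcal F_j$. The step from $\mathcal F_{j-1}$ to $\mathcal F_j$ has a unit coefficient. The reverse step has coefficient $(2j-k-1)\epsilon/(q-q^{-1})$. Hence the submodules of $V$, ordered by inclusion, are the sequences $d_0d_1\cdots d_k$, ordered termwise, such that
$$d_{j-1}\le d_j,\qquad d_j\le d_{j-1}+1\ \text{ unless }2j=k+1,\qquad d_0,d_k\ne1.\tag{2.2}$$
The following chains satisfy (2.2):
$$\begin{aligned}
k=1:&\quad 00<02<22,\\
k=2:&\quad 000<012<222,\\
k=3:&\quad 0000<0012<0022<0122<2222,\\
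k=4:&\quad 00000<00012<00112<00122<01122<01222<22222.
\end{aligned}$$

They cannot be refined. A nonzero submodule has $d_k=2$, and also $d_{k-1}\ge1$ if $k\ge2$. A proper submodule has $d_0=0$, and also $d_1\le1$ if $k\geq2$. This deals with the first and last links. Every other link raises one entry by one.

The successive differences are the entries of Table 2.1. On a factor coming from one of the intermediate links, $\epsilon$ acts as zero, so the action is the one described after the theorem. In particular the two factors $00100$ for $k=4$ are isomorphic. The modules $L_0$ and $L_k$ have a weight space $D$, on which $\mathcal A$ is not semisimple. This proves Theorem 2.1. ∎

Two consequences are immediate. First, $M(t)$ is irreducible if and only if $P(t)=\emptyset$, since the modules in (b) and (c) have dimension less than $|W|$. Second, a weight with $Z(t)\neq\emptyset$ occurs in a calibrated irreducible module exactly when it comes from some $\mathcal F_j$ with $k\ge3$ and $0<j<k$.

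## 3. Classification for $A_1$, $A_1\times A_1$, $A_2$, $C_2$ and $G_2$

**Irreducible representations.** In types $C_2$ and $G_2$ let $\alpha_1$ be long. We record $t$ by the pair $(a,b)=(t(X^{\alpha_1}),t(X^{\alpha_2}))$. Each pair comes from $|P/Q|$ points of $T$, and the entries below apply to all of them. Every $t$ with $P(t)\ne\emptyset$ is conjugate to one in Table 3.1 or Table 3.2. The names are those of [Ra1], but Table 3.2 always uses the representative with $\nu$ dominant.

| Type | Name | $(a,b)$ | $P(t)$ | $\dim L^J$, by increasing size of $J$ |
|---|---|---|---|---|
| any | see below | | $\alpha_i$ | $m,m$ |
| $A_1\times A_1$ | | $(q^2,q^2)$ | $\alpha_1,\alpha_2$ | 1, 1, 1, 1 |
| $A_2$ | $t_a$ | $(q^2,q^2)$ | $\alpha_1,\alpha_2$ | 1, 2, 2, 1 |
| $C_2$ | $t_a$ | $(q^2,q^2)$ | $\alpha_1,\alpha_2$ | 1, 3, 3, 1 |
| $C_2$ | $t_c$ | $(q^2,-1)$ | $\alpha_1,\alpha_1+2\alpha_2$ | 2, 2, 2, 2 |
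| $G_2$ | $t_a$ | $(q^2,q^2)$ | $\alpha_1,\alpha_2$ | 1, 5, 5, 1 |
| $G_2$ | $t_c$ | $(q^2,e^{\pm2\pi i/3})$ | $\alpha_1,\alpha_1+3\alpha_2$ | 2, 4, 4, 2 |
| $G_2$ | $t_d$ | $(q^2,-1)$ | $\alpha_1,\alpha_1+2\alpha_2$ | 3, 3, 3, 3 |

**Table 3.1.** Regular central characters

The first row consists of all $t$ with $Z(t)=\emptyset$ and $P(t)=\{\alpha_i\}$. These are called $t_a$ in type $A_1$, $t_b$ in type $A_2$, $t_f,t_g$ in type $C_2$, and $t_b,t_h$ in type $G_2$.

| Type | Name | $(a,b)$ | $\gamma_1$ | $k$ | Sizes of the $\mathcal F_j$ | $\dim L_j$ |
|---|---|---|---|---|---|---|
| $A_1\times A_1$ | | $(1,q^2)$ or $(q^2,1)$ | $\alpha_2$ or $\alpha_1$ | 1 | 1, 1 | 2, 2 |
| $A_2$ | $t_c$ | $(1,q^2)$ | $\alpha_2$ | 2 | 1, 1, 1 | 3, 3 |
| $A_2$ | $t_d$ | $(q^2,1)$ | $\alpha_1$ | 2 | 1, 1, 1 | 3, 3 |
| $C_2$ | $t_b$ | $(q^2,1)$ | $\alpha_1$ | 3 | 1, 1, 1, 1 | 3, 1, 1, 3 |
| $C_2$ | $t_d$ | $(1,q^2)$ | $\alpha_2$ | 2 | 1, 2, 1 | 4, 4 |
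| $C_2$ | $t_e$ | $(1,\pm q)$ | $\alpha_1+2\alpha_2$ | 1 | 2, 2 | 4, 4 |
| $G_2$ | $t_e$ | $(q^2,1)$ | $\alpha_1$ | 4 | 1, 1, 2, 1, 1 | 3, 1, 2, 1, 3 |
| $G_2$ | $t_f$ | $(1,z)$, $z^3=q^2$ | $\alpha_1+3\alpha_2$ | 2 | 2, 2, 2 | 6, 6 |
| $G_2$ | $t_g$ | $(\pm q,1)$ | $2\alpha_1+3\alpha_2$ | 1 | 3, 3 | 6, 6 |
| $G_2$ | $t_i$ | $(1,q^2)$ | $\alpha_2$ | 2 | 1, 4, 1 | 6, 6 |
| $G_2$ | $t_j$ | $(1,\pm q)$ | $\alpha_1+2\alpha_2$ | 1 | 3, 3 | 6, 6 |

**Table 3.2.** Singular central characters

**The analysis.** In rank two a sector of angle $\theta$ bounded by walls contains $m\theta/\pi$ chambers.

*Regular central characters:* A single root is conjugate to a simple root. Two independent roots whose difference is not a root form one of the following:

- a base of $R$;
- an orthogonal pair of long roots in $C_2$;
- a pair of long roots at angle $2\pi/3$ in $G_2$;
- an orthogonal pair in $G_2$.

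Each kind of pair is one $W$-orbit. Setting $t=q^2$ on both roots, and discarding the singular solution $b=1$, gives Table 3.1. If the roots form the angle $\theta$, the four sectors $\mathcal F^J$ have angles $\pi-\theta,\theta,\theta,\pi-\theta$.

*Singular central characters:* Take $\nu$ dominant, so that $\beta$ is simple. Let $z$ be the value of $t$ on the other simple root. A $\beta$-string of positive roots, other than $\{\beta\}$, consists of the roots in which that other simple root has a given coefficient $h\geq1$. This string is $P(t)$ exactly when $z^h=q^2$. The choices of $\beta$ and $h$ are the rows of Table 3.2. The angle of $\mathcal F_j$ is the angle between $\gamma_j$ and $\gamma_{j+1}$, where $\gamma_0=-\beta$ and $\gamma_{k+1}=\beta$. The dimensions now follow from Table 2.1.

## 4. Classification by Langlands parameters and indexing triples

**Tempered and square integrable representations.** For these notions and for Langlands parameters we assume $q>0$, as in [Ra1]. A module is *tempered* if $\langle\omega_i,\nu(s)\rangle\le0$ for all $i$ and all its weights $s$. It is *square integrable* if all these inequalities are strict.

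Let $\tilde H_I$ be generated by $\mathcal A$ and the $T_i$, $i\in I$. A *Langlands parameter* is a pair $(\mathcal T,I)$, where $\mathcal T$ is an irreducible $\tilde H_I$-module whose weights satisfy
$$\nu(s)\in\mu'-\sum_{i\in I}\mathbb R_{\ge0}\,\alpha_i^\vee$$
for a dominant $\mu'$ orthogonal to exactly the simple roots indexed by $I$. The module induced from $\mathcal T$ has a unique irreducible quotient, and this gives a bijection from parameters to irreducible modules ([Ev], [So, §2.2]). So, by Frobenius reciprocity, it suffices to find such a $\mathcal T$ inside a given irreducible module. As in [Ra1], we record $\mathcal T$ by one of its weights.

**Indexing triples.** Let $G$ be the simply connected group with maximal torus $T$ and root system $R$, and let $e_\alpha$ be root vectors. The centralizer $G_t$ is connected [St], with roots $\pm Z(t)$. It acts on $\mathfrak g(t)=\bigoplus_{\alpha\in P(t)}\mathbb Ce_\alpha$.

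For $n\in\mathfrak g(t)$, let $\mathcal B_{t,n}$ be the variety of $t$-stable Borel subalgebras containing $n$. The *standard modules* are defined by
$$K(\mathcal B_{t,n})=\bigoplus_\rho M_{t,n,\rho}\otimes\rho.$$
Here $K$ is complexified $K$-homology, and $\rho$ runs over the irreducible representations of the component group of $Z_G(t,n)$. We use the following facts from [KL] and [CG, Ch. 8], normalized as in [Ra1].

(K1) A nonzero $M_{t,n,\rho}$ has a unique irreducible quotient $L_{t,n,\rho}$. Each irreducible module with central character $t$ arises from one pair $(n,\rho)$, up to $G_t$-conjugacy.

(K2) $L_{t,n,\rho}$ occurs once in $M_{t,n,\rho}$. Every other composition factor is an $L_{t,n',\rho'}$ with $n\in\overline{G_tn'}\setminus G_tn'$.

(K3) Let $\mathcal B_w$ be the $G_t$-orbit of the Borel subalgebra with roots $\{\alpha\mid w\alpha<0\}$. The $wt$-weight space of $K(\mathcal B_{t,n})$ is $K(\mathcal B_{t,n}\cap\mathcal B_w)$. This comes from the action of $X^\lambda$ by a line bundle on which $t$ has a constant eigenvalue along $\mathcal B_w$.

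**Irreducible representations.** Attach a set $S\subseteq P(t)$ to each irreducible module $L$. In case (a) of Theorem 2.1 take $S=\emptyset$. For $L^J$ take $S=J$. In the singular case use Table 4.1.

| $k$ | $L_0$ | $L_1$ | $L_2$ | $L_3$ | $L_4$ |
|---|---|---|---|---|---|
| 1 | $\emptyset$ | $\gamma_1$ | | | |
| 2 | $\emptyset$ | none | $\gamma_1$ | | |
| 3 | $\emptyset$ | $\gamma_1$ | $\gamma_2$ | $\gamma_2$ | |
| 4 | $\emptyset$ | $\gamma_1$ | $\gamma_2$ | $\gamma_1,\gamma_3$ | $\gamma_1,\gamma_3$ |

**Table 4.1.** The sets $S$

**Theorem 4.1.** *Let $\mu$ be the orthogonal projection of $\nu(t)$ on $S^\perp$.*

*(a) $L$ is tempered if and only if $\mu=0$. It is square integrable if and only if $S$ spans $E$.*

*(b) If $\mu\ne0$, choose $w$ with $w\mu$ dominant and $wS\subseteq R^-$, and put $I=\{i\mid\langle\alpha_i,w\mu\rangle=0\}$. The Langlands parameter of $L$ is $(wt,I)$.*

*(c) The indexing triple of $L$ is $(t,\sum_{\alpha\in S}e_\alpha,\rho)$. Here $\rho$ is trivial, except for $L_{k-1}$ with $k\ge3$. For that module the component group acts through $S_{k-1}$, and $\rho$ is the sign character if $k=3$ and the representation $(21)$ if $k=4$.*

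**The analysis.** Tables 2.1 and 4.1 show three things.

- $S$ is independent, and no two of its roots form an acute angle.
- $S\subseteq J(w)$ whenever $w\in W^t$ and $wt$ is a weight of $L$.
- If $S=\{\gamma_j\}$ in the singular case, then $2j\le k+1$, and $\mathcal F_j$ is the first piece on which $L$ is nonzero.

*Langlands parameters:* For an eigenvector $u$ of weight $s$, the module $\tilde H_{\{i\}}u$ is a quotient of a two dimensional module with weights $s$ and $s_is$. Also, (1.1) with $f=X^{\omega_i}$ shows that $X^{\alpha_i}=T_i^2=q^{\pm2}$ on any one dimensional $\tilde H_{\{i\}}$-module.

Suppose $S=\emptyset$, so that $\mu=\nu$. Since $w\nu$ is dominant, $J(w)=\emptyset$, so $wt$ is a weight of $L$. Take an eigenvector $u$ of this weight and put $\mathcal T=\tilde H_Iu$. Every weight $s$ of $\mathcal T$ has $\nu(s)=w\nu$. If $I=\{i\}$, then $\langle\alpha_i,w\nu\rangle=0$, so $\mathcal T$ has no one dimensional subquotient. Hence $\mathcal T$ is irreducible, and it is the required parameter.

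Suppose $S=\{\alpha\}$, so that $\mu=\nu-\frac12\alpha^\vee$. The negative root $w\alpha$ is orthogonal to the nonzero dominant vector $w\mu$. Thus $w\alpha=-\alpha_i$ and $I=\{i\}$.

- In the regular case, any other $\gamma\in P(t)$ has $\langle\gamma,\mu\rangle\ge1$. So $J(w)=\{\alpha\}$ and $J(s_iw)=\emptyset$.
- In the singular case $\alpha=\gamma_j$, and $2j<k+1$ because $\mu\ne0$. Then $\langle\beta,\mu\rangle>0$ and $\langle\gamma_l,\mu\rangle=(l-j)\langle\beta,\mu\rangle$. So $w\in\mathcal F_j$ and $s_iw\in\mathcal F_{j-1}$.

In both cases $wt$ is a weight of $L$ and $s_iwt$ is not. An eigenvector of weight $wt$ therefore spans an $\tilde H_I$-module, and $\nu(wt)=w\mu-\frac12\alpha_i^\vee$. This proves (b).

*Temperedness:* If $\mu\ne0$, the weight just found has $\langle w\mu,w\nu\rangle=|\mu|^2>0$ with $w\mu$ dominant. So $L$ is not tempered.

Let $\mu=0$. The roots of $S$ pair to $1$ with $\nu$ and form no acute angle, so $\nu$ is a positive combination of the $\alpha^\vee$, $\alpha\in S$. Since $S\subseteq J(w)$, every weight of $L$ has $w\nu$ equal to a positive combination of the negative coroots $w\alpha^\vee$, $\alpha\in S$. So $L$ is tempered, and it is square integrable if $S$ spans $E$.

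If $S$ does not span, then either $\nu=0$, or the rank is two and $S=\{\alpha\}$. In the latter case a chamber of $L$ with wall $\alpha^\perp$ gives $w\nu=-\frac12\alpha_i^\vee$, which is orthogonal to the other fundamental weight. In neither case is $L$ square integrable. This proves (a).

*Indexing triples:* If $P(t)=\emptyset$, only $n=0$ is possible, and $\rho$ is trivial. Otherwise let $Y_w$ be the union of the $G_t$-translates of $\bigoplus_{\alpha\in J(w)}\mathbb Ce_\alpha$. Then $\mathcal B_{t,n}$ meets $\mathcal B_w$ exactly when $n\in Y_w$.

Call $n$ *generic for $w$* if its orbit is dense in $Y_w$. For such an $n$, the elements $n'$ in (K2) lie outside $Y_w$, so by (K3) their modules do not have the weight $wt$. Hence
$$K(\mathcal B_{t,n}\cap\mathcal B_w)=\bigoplus_\rho\,(L_{t,n,\rho})_{wt}\otimes\rho.\tag{4.2}$$
The trivial representation occurs on the left, so $wt$ is a weight of $L_{t,n,1}$.

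In the regular case $G_t=T$, and $\sum_{\alpha\in J}e_\alpha$ is generic for $w\in\mathcal F^J$ because $J$ is independent. This identifies $L^J$.

In the singular case $\mathfrak g(t)$ is the space of binary forms of degree $k-1$, with $e_{\gamma_j}$ proportional to $\xi^{j-1}\eta^{k-j}$. The group $G_t$ acts through $SL_2$ and all scalars. For $w\in\mathcal F_j$ we have $\mathcal B_w=\mathbb P^1$, and $\mathcal B_{t,n}\cap\mathcal B_w$ is the set of points where $n$ vanishes to order at least $k-j$. Let $n_*$ be a form without repeated factors, namely $e_{\gamma_1}$, $e_{\gamma_1}$, $e_{\gamma_2}$, $e_{\gamma_1}+e_{\gamma_3}$ for $k=1,2,3,4$. Now compare (4.2) with Table 2.1.

- Only $L_0$ has weights in $\mathcal F_0$, where $0$ is generic. Only $L_k$ has weights in $\mathcal F_k$, where $n_*$ is generic. So $L_0=L_{t,0,1}$ and $L_k=L_{t,n_*,1}$.
- For $1\le j\le k-2$, the element $e_{\gamma_j}$ is generic. The only module other than $L_0$ with weights in $\mathcal F_j$ is $L_j$. So $L_j=L_{t,e_{\gamma_j},1}$.
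- For $j=k-1\ge2$, the element $n_*$ is generic, and (4.2) is the permutation representation on its $k-1$ zeros. Only $L_k$ and $L_{k-1}$ have weights in $\mathcal F_{k-1}$, each with multiplicity one. The constants account for $L_k$. Their complement is therefore a nontrivial irreducible $\rho$, and $L_{k-1}=L_{t,n_*,\rho}$. The action on the zeros is then doubly transitive, so its image is $S_{k-1}$.

This proves (c). ∎

**Comparison with the tables of [Ra1].** When $\nu$ is dominant, Theorem 4.1(b) gives $(t,I)$ for $S=\emptyset$ and $(s_it,\{i\})$ for $S=\{\alpha_i\}$. The remaining nontempered modules in Tables 3.1 and 3.2 have these parameters:

- $(s_1s_2t,\{1\})$ for $S=\{s_2\alpha_1\}$, at $t_c$ in $C_2$ and at $t_c,t_f$ in $G_2$;
- $(s_2s_1s_2t,\{2\})$ for $S=\{\alpha_1+2\alpha_2\}$, at $t_d$ in $G_2$;
- $(s_2s_1t,\{2\})$ for $S=\{\alpha_1+\alpha_2\}$, at $t_e$ in $G_2$.

The calibration sets of [Ra1] are $J$ for $L^J$ and $\{\gamma_1,\dots,\gamma_j\}$ for the calibrated $L_j$.

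By Theorem 4.1(a), tempered modules with positive real central character occur only at $t=1$, at $t_a$, at $\nu=\frac12\alpha^\vee$, and at $t_e$ in $G_2$. There are $2,3,5,6$ of them in types $A_1,A_2,C_2,G_2$. Their pairs $(n,\rho)$ are those listed in [Ra1] beside the corresponding Springer labels.

The results above correct the tables of [Ra1] in four respects.

(a) In type $C_2$ the central character $(1,-q)$ must be included, as Enomoto [En] observed.

(b) The two tempered modules at $t_b$ in type $C_2$ are not square integrable. They have the weight $s_2s_1t_b$, for which $\nu=-\frac12\alpha_2^\vee$.

(c) In the first row of Table 3.1, $L^{\{\alpha_i\}}$ is tempered whenever $\nu=\frac12\alpha_i^\vee$, whether or not $t$ is real.

(d) Some Langlands entries should be replaced by those above. They occur at $t_a$ in types $A_2$ and $C_2$, and for $L_0$ at $t_f,t_g,t_j$ in type $G_2$.
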